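\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HM}{\mathbb H}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\Xx}{\mathcal X}
\newcommand{\rf}{\mathfrak f}
\newcommand{\rs}{\mathfrak r}
\newcommand{\rt}{\mathfrak t}
\newcommand{\rp}{\mathfrak p}
\newcommand{\rc}{\mathfrak l}
\newcommand{\sk}{\mathfrak s}
\newcommand{\cc}{\mathfrak c}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\DK}{D\!K}
\newcommand{\eps}{\varepsilon}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\title{On the comparison of real structures for topological insulators}
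\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kellendonk's classification of topological insulators rests on the theorem that a real structure which is inner related to a reference structure is determined by two signs, up to inner conjugacy on $2\times2$ matrices. We prove this by writing down one unitary matrix which works for all four values of the signs. The matrix requires no assumption on spectra. Such an assumption enters only in the unstabilised part of the theorem, where we show that it cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The symmetries of an insulator act on its $C^*$-algebra of observables $A$. In Kellendonk's description \cite{K}, a chiral symmetry is a grading $\gamma$, while time reversal and particle hole exchange are real structures. For a real structure $\rs$, the topological phases are classified by a $K$-group of the fixed point algebra $A^\rs$. This algebra varies with the symmetry. To arrive at the periodic table of \cite{Schnyder,Kitaev} one has to compare it with the fixed point algebra of a single reference structure $\rf$.

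The comparison is the main structural result of \cite{K}, Theorem~4.13 there. It concerns real structures $\rs=\Ad_\Theta\circ\rf$, where $\Theta$ is a unitary with
\begin{equation}\label{eq-signs}
\Theta\,\rf(\Theta)=\eps,\qquad \gamma(\Theta)=\delta\,\Theta,\qquad \eps,\delta\in\{+1,-1\}.
\end{equation}
Under conditions on the center, the grading and the spectrum of $\Theta$, it gives a normal form for $\rs$ on $M_2(A)$ which depends only on $\eps$ and $\delta$. Our purpose is to give a simpler proof of this theorem.

\subsection{Short description of the proof}
The anti-linear map $T:\xi\mapsto\Theta\,\rf(\xi)$ on column vectors implements $\rs$ and has square $\eps$. The vector $\xi=\frac1{\sqrt2}(1,i)^t$ is orthogonal to its complex conjugate, and hence to $T\xi$, whatever $\Theta$ may be. So $\xi$ and $T\xi$ are the columns of a unitary,
\begin{equation}\label{eq-W}
W=\frac1{\sqrt2}\begin{pmatrix}1&\Theta\\ i&-i\Theta\end{pmatrix}.
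\end{equation}
Now $T$ exchanges the two columns, up to the sign $\eps$, and $\gamma$ multiplies them by $1$ and $\delta$. In this basis nothing remains of $\Theta$ but its signs, and we can read off the normal form.

Section~\ref{sec-2} fixes the notation. The theorem is stated and proved in Section~\ref{sec-3}, and the $K$-groups of the eight real symmetry classes are deduced in Section~\ref{sec-4}. No result of \cite{K} is assumed.

\subsubsection{Earlier approaches}
The proof in \cite{K} starts with the case $\eps=\delta=1$, in which a square root of $\Theta$ provides the conjugacy. The other three cases are reduced to this one in turn, by tensoring $\Theta$ with a Pauli matrix, recomputing the signs, and checking that the conditions on center and spectrum persist. For odd $\Theta$ the reduction also uses that the grading is balanced. The matrix $W$ replaces these reductions, and it removes the square root, and with it the spectral condition, from all the statements about $M_2(A)$. We keep Kellendonk's square root argument for the one statement which is about $A$ itself.

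We know of no other proof of the theorem; the later account \cite{Scaglione} quotes it from \cite{K}. Graded real structures on the compact operators are classified in the appendix of \cite{Moutuou}, and Kubota \cite{Kubota} obtains the $K$-groups from twisted equivariant $K$-theory.

The ideas behind $W$ are classical. The basis $\xi,T\xi$ is a Kramers pair if $\eps=-1$. In the language of bilinear forms, it expresses that $q\oplus q$ is hyperbolic when $-1$ is a square; see \cite{BST} for hyperbolic involutions on algebras. Furthermore $W=W_0\,\mathrm{diag}(1,\Theta)$ with a scalar unitary $W_0$. The second factor is, for a group of order two, the kind of unitary by which a regular representation absorbs a cocycle, as in the stabilisation trick of \cite{PR}. The first is the usual passage between two forms of transposition on $M_2(\C)$, compare \cite{BL}. Our contribution is the observation that their product handles the real structure and the grading at once and so proves the theorem.

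\section{Gradings and real structures}\label{sec-2}

Let $A\neq0$ be a complex $C^*$-algebra. We write $\Mm(A)$ for its multiplier algebra, $\Zz(A)$ for the center of $\Mm(A)$ and $\Xx(A)$ for the Gelfand spectrum of $\Zz(A)$. A \emph{grading} is a $*$-automorphism $\gamma$ with $\gamma^2=\id$. A \emph{real structure} on $(A,\gamma)$ is an anti-linear $*$-automorphism $\rs$ with $\rs^2=\id$ and $\rs\gamma=\gamma\rs$. Both extend to $\Mm(A)$. Their entrywise extensions to $M_2(A)=A\otimes M_2(\C)$ are denoted $\gamma_2$ and $\rs_2$. We say that $\gamma$ is \emph{balanced} if there is an odd self-adjoint unitary $e\in\Mm(A)$. An isomorphism of triples $(A,\gamma,\rs)$ is a $*$-isomorphism intertwining both structures.

\subsection{Clifford algebras}
The algebra $\C l_n$, with grading $\st$, is generated by $n$ odd anticommuting self-adjoint unitaries. For $r+s=n$ let $\rc_{r,s}$ be the real structure which fixes $r$ of them and changes the sign of the others. Its fixed point algebra is $Cl_{r,s}$. We call the generator of $\C l_1$ $\rho$, and take the Pauli matrices $\sigma_x,\sigma_y$ as generators of $\C l_2=M_2(\C)$, so that $\st=\Ad_{\sigma_z}$. With $\cc$ denoting entrywise complex conjugation, the real structures on $\C l_2$ multiply the Pauli matrices by the following signs.
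\begin{equation}\label{eq-Pauli}
\begin{array}{l|ccc}
&\sigma_x&\sigma_y&\sigma_z\\ \hline
\rc_{1,1}=\cc&+&-&+\\
\rc_{2,0}=\Ad_{\sigma_x}\circ\cc&+&+&-\\
\rc_{0,2}=\Ad_{\sigma_y}\circ\cc&-&-&-
\end{array}
\end{equation}
Without their grading, $Cl_{1,1}$ and $Cl_{0,2}$ are $M_2(\R)$ and the quaternions $\HM$.

\subsection{Tensor products}\label{sec-tensor}
In a graded tensor product one has
$$(a\hot c)(a'\hot c')=(-1)^{|a'||c|}aa'\hot cc',\qquad (a\hot c)^*=(-1)^{|a||c|}a^*\hot c^*,$$
where $|a|$ is the degree of $a$. Gradings and real structures act factor by factor. Since $c\,\sigma_z=(-1)^{|c|}\sigma_zc$ in $\C l_2$, the bijection
$$\chi:A\hot\C l_2\to(A\otimes M_2(\C),\gamma\otimes\st),\qquad \chi(a\hot c)=a\otimes\sigma_z^{|a|}c$$
is a graded $*$-isomorphism (cf.\ \cite[\S14.5]{Bla}). For a real structure $\rf$ on $(A,\gamma)$, the last column of (\ref{eq-Pauli}) gives
\begin{equation}\label{eq-chi}
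\chi^{-1}\circ(\rf\otimes\rc)\circ\chi=
\begin{cases}
\rf\otimes\rc&\text{if }\rc=\rc_{1,1},\\
\rf\gamma\otimes\rc&\text{if }\rc=\rc_{2,0}\text{ or }\rc_{0,2}.
\end{cases}
\end{equation}

To speak of inner conjugacy one must identify the underlying graded algebras. We use the following standard identifications.
\begin{itemize}
\item[(I1)] Let $M_2(\C)$ be graded by $\gamma'\in\{\id,\st\}$. If $\gamma'=\id$ then $A\hot M_2(\C)$ is $(M_2(A),\gamma_2)$. If $\gamma'=\st$ and $\gamma$ is balanced, we identify the two by $\Ad_E\circ\chi$, where $E=\mathrm{diag}(1,e)$. This map is graded because $\gamma_2(E)=E\sigma_z$.
\item[(I2)] We identify $(M_2(\C),\gamma')\hot\C l_1$ with $\C l_3$ through the generators
\begin{align*}
&\sigma_x\hot\rho,\quad\sigma_y\hot\rho,\quad\sigma_z\hot\rho&&\text{if }\gamma'=\id,\\
&\sigma_x\hot1,\quad\sigma_y\hot1,\quad1\hot\rho&&\text{if }\gamma'=\st.
\end{align*}
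Each line consists of odd anticommuting self-adjoint unitaries which generate the eight dimensional algebra.
\end{itemize}

\begin{definition}
An isomorphism of triples is an {\em inner conjugacy} if, after these identifications, it equals $\Ad_u$ for an even unitary multiplier $u$.
\end{definition}
In \cite{K} it is only required that $\Ad_u$ preserve the grading, which is weaker.

\section{Comparison with a reference real structure}\label{sec-3}

\subsection{Relative signs}
Let $\rf$ and $\rs$ be real structures on $(A,\gamma)$ which are \emph{inner related}, that is, $\rs=\Ad_\Theta\circ\rf$ for a unitary $\Theta\in\Mm(A)$. The relative signs $\eta_{\rs,\rf}$ of \cite{K} are the elements
$$\eps=\Theta\,\rf(\Theta),\qquad\delta=\Theta\,\gamma(\Theta^*).$$
The hypotheses of \cite[Thm.~4.13]{K} are that $\Xx(A)$ is connected, that $\gamma$ is trivial or balanced, and that $\Theta$ can be chosen so that one of the following holds.
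\begin{itemize}
\item[(A)] $\rs(z)=z^*$ and $\gamma(z)=z$ for all $z\in\Zz(A)$, and the spectrum of $\Theta$ misses two opposite points of $S^1$.
\item[(B)] $\Theta$ has finite spectrum, and $\delta$ is central with $\delta^2=1$.
\end{itemize}
We first check that they put us in the situation of (\ref{eq-signs}).

\begin{lemma}\label{lem-signs}
If $\Xx(A)$ is connected and {\rm(A)} or {\rm(B)} holds, then $\eps,\delta\in\{+1,-1\}$.
\end{lemma}
\begin{proof}
Both unitaries are central, as $\Ad_\eps=\rs^2=\id$ and $\Ad_\delta=\rs\gamma\rs^{-1}\gamma=\id$. Hence
$$\rf(\eps)=\rf(\Theta)\Theta=\Theta^*\eps\,\Theta=\eps,\qquad\gamma(\delta)=\gamma(\Theta)\Theta^*=\delta^*.$$
Under (A) this says that $\eps^2=\delta^2=1$, since $\rs=\rf$ on $\Zz(A)$. Under (B) we have $\delta^2=1$, and $\eps$ is the product of the commuting unitaries $\Theta$ and $\rf(\Theta)$ of finite spectrum. In either case $\eps$ and $\delta$ take finitely many values on the connected space $\Xx(A)$, so they are scalars. Finally $\rf(\eps)=\eps$ shows that $\eps$ is real.
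\end{proof}

\subsection{Inner conjugacy}
A trivial grading forces $\delta=1$, and under (A) or (B) the spectrum of $\Theta$ is not all of $S^1$. In view of the lemma, the next theorem therefore contains every assertion of \cite[Thm.~4.13]{K}.

\begin{theorem}\label{thm-main}
Let $\rf$ be a real structure on a graded $C^*$-algebra $(A,\gamma)$, let $\Theta\in\Mm(A)$ be a unitary satisfying {\rm(\ref{eq-signs})}, and let $\rs=\Ad_\Theta\circ\rf$. For $\sk\in\{\rc_{1,0},\rc_{0,1}\}$ define $\gamma',\rf',\rs',\rs''$ by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c||c|c|}
\hline
$(\eps,\delta)$&$\gamma'$&$\rf'$&$\rs'$&$M_2(A^\rs)$&$\rs''$ for $\sk=\rc_{1,0}$&$\rs''$ for $\sk=\rc_{0,1}$\\
\hline\hline
$(+1,+1)$&$\id$&$\rf$&$\rc_{1,1}$&$A^\rf\otimes M_2(\R)$&$\rc_{2,1}$&$\rc_{1,2}$\\ \hline
$(-1,+1)$&$\id$&$\rf$&$\rc_{0,2}$&$A^\rf\otimes\HM$&$\rc_{0,3}$&$\rc_{3,0}$\\ \hline
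$(+1,-1)$&$\st$&$\rf\gamma$&$\rc_{2,0}$&$A^{\rf\gamma}\hot Cl_{2,0}$&$\rc_{3,0}$&$\rc_{2,1}$\\ \hline
$(-1,-1)$&$\st$&$\rf\gamma$&$\rc_{0,2}$&$A^{\rf\gamma}\hot Cl_{0,2}$&$\rc_{1,2}$&$\rc_{0,3}$\\ \hline
\end{tabular}
\end{center}
\begin{enumerate}
\item $(M_2(A),\gamma_2,\rs_2)\cong(A\hot M_2(\C),\gamma\otimes\gamma',\rf'\otimes\rs')$. In particular the graded real algebra $M_2(A^\rs)$ is as listed.
\item $(M_2(A)\hot\C l_1,\gamma_2\otimes\st,\rs_2\otimes\sk)\cong(A\hot\C l_3,\gamma\otimes\st,\rf'\otimes\rs'')$. In particular its fixed point algebra is $A^{\rf'}\hot Cl_{r,s}$, where $\rs''=\rc_{r,s}$.
\item If $\delta=1$ or $\gamma$ is balanced, these isomorphisms are inner conjugacies.
\item If $\eps=\delta=1$ and the spectrum of $\Theta$ is not all of $S^1$, then $(A,\gamma,\rs)$ is inner conjugate to $(A,\gamma,\rf)$. The same holds for $\rs\otimes\sk$ and $\rf\otimes\sk$ on $A\hot\C l_1$.
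\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $W\in M_2(\Mm(A))$ be the unitary (\ref{eq-W}) and set
$$J=\begin{pmatrix}0&\eps\\1&0\end{pmatrix},\qquad D=\begin{pmatrix}1&0\\0&\delta\end{pmatrix}.$$
By (\ref{eq-signs}),
\begin{equation}\label{eq-key}
\Theta\,\rf_2(W)=\frac1{\sqrt2}\begin{pmatrix}\Theta&\eps\\-i\Theta&i\eps\end{pmatrix}=WJ,
\qquad\gamma_2(W)=WD.
\end{equation}
Thus $\rs_2(WxW^*)=WJ\,\rf_2(x)J^*W^*$ and $\gamma_2(WxW^*)=WD\,\gamma_2(x)DW^*$ for all $x\in M_2(A)$. In other words,
\begin{equation}\label{eq-iso}
\Ad_W:\big(A\otimes M_2(\C),\ \gamma\otimes\Ad_D,\ \rf\otimes(\Ad_J\circ\cc)\big)\longrightarrow(M_2(A),\gamma_2,\rs_2)
\end{equation}
is an isomorphism.

It remains to compare with the table. We have $\Ad_D=\gamma'$, and $\Ad_J\circ\cc$ is $\rc_{2,0}$ for $\eps=1$ and $\rc_{0,2}$ for $\eps=-1$. So (\ref{eq-iso}) is the second row as it stands, and by (\ref{eq-chi}) the map $\Ad_W\circ\chi$ gives the last two rows. For the first row let $W_0$ be the matrix (\ref{eq-W}) with $\Theta=1$. By (\ref{eq-iso}) for $A=\C$, the map $\Ad_{W_0}$ carries $\rc_{2,0}$ to $\rc_{1,1}$. Hence $\Ad_{WW_0^*}$ is the required isomorphism.

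(2) Tensor (1) with $(\C l_1,\st,\sk)$. Write $\sk(\rho)=\nu\rho$ with $\nu=\pm1$. By (\ref{eq-Pauli}), in the four rows $\rs'\otimes\sk$ multiplies the generators in (I2) by
$$(\nu,-\nu,\nu),\qquad(-\nu,-\nu,-\nu),\qquad(1,1,\nu),\qquad(-1,-1,\nu).$$
Counting the signs yields $\rs''$.

(3) Under (I1) the isomorphism in (1) is $\Ad_u$, with $u=WW_0^*$ in the first row, $u=W$ in the second and $u=WE^*$ in the last two. Each of these is even, by (\ref{eq-key}) and $\gamma_2(E)=E\sigma_z$. The isomorphism in (2) is then $\Ad_{u\hot1}$.

(4) The linear maps $\gamma$ and $a\mapsto\rf(a^*)$ fix all powers $\Theta^k$, $k\in\mathbb Z$, hence every element of the $C^*$-algebra generated by $\Theta$. By the assumption on the spectrum, this algebra contains a unitary $w$ with $w^2=\Theta$. So $w$ is even and $\Theta\,\rf(w)=w^2w^*=w$, which gives $\rs\circ\Ad_w=\Ad_w\circ\rf$. On $A\hot\C l_1$ use $w\hot1$.
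\end{proof}

\subsubsection{The spectral condition}
The condition in (4) cannot be omitted, even if $\Xx(A)$ is connected and the first half of (A) holds. Let $A=C(S^1,M_2(\C))$ be trivially graded, let $\rf$ be pointwise complex conjugation, and let $\Theta(z)=\mathrm{diag}(z,1)$. Then $\eps=\delta=1$. If $\rs\circ\Ad_w=\Ad_w\circ\rf$ for a unitary $w$, then $\Theta\bar w=\lambda w$ for a continuous $\lambda:S^1\to S^1$. Taking determinants gives $z=(\lambda\det w)^2$, which is impossible because $z$ has winding number one. So $\rs$ and $\rf$ are not inner conjugate, although $\rs_2$ and $\rf_2$ are.

\section{Topological phases with real symmetries}\label{sec-4}

\subsection{Van Daele $K$-theory}
We use the following standard properties of van Daele's group $\DK(B)$ of a graded real $C^*$-algebra $(B,\gamma)$; see \cite{Daele,Roe} and the review in \cite{BKR}. One has $\DK(M_2(B))\cong\DK(B)\cong\DK(B\hot Cl_{1,1})$. The group
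$$K_{s-r+1}(B,\gamma):=\DK(B\hot Cl_{r,s})$$
depends, up to isomorphism, only on $s-r$ modulo $8$. For the trivial grading, $K_n(B,\id)\cong KO_n(B)$.

\begin{cor}\label{cor-K}
In the situation of Theorem~\ref{thm-main},
$$K_n(A^\rs,\gamma)\cong K_{n+m}(A^{\rf'},\gamma),$$
where $m=0,4,-2,2$ in the four rows of the table.
\end{cor}
\begin{proof}
We may take $n\geq0$. Part (2) with $\sk=\rc_{1,0}$ gives $M_2(A^\rs)\hot Cl_{1,0}\cong A^{\rf'}\hot Cl_{r,s}$ with $s-r+1=m$. Tensor with $Cl_{0,n}$ and apply $\DK$.
\end{proof}

\subsection{The eight real classes}
An insulator is an invertible self-adjoint element $h$. Chiral symmetry means $\gamma(h)=-h$. Time reversal symmetry (TRS) and particle hole symmetry (PHS) mean $\rt(h)=h$ and $\rp(h)=-h$ for real structures $\rt$ and $\rp$; if both are present, they commute and $\gamma=\rp\rt$. Accordingly, $h\otimes\rho$ is an odd element of $A^\rt\otimes Cl_{1,0}$ or of $A^\rp\otimes Cl_{0,1}$, or $h$ is an odd element of $(A^\rt,\gamma)$. The group of extended topological phases is by definition van Daele's group of the respective algebra, that is, $KO_0(A^\rt)$, $KO_2(A^\rp)$ or $K_1(A^\rt,\gamma)$.

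Corollary~\ref{cor-K} expresses all three through the reference structure. If the grading is inner, the third is a $KO$-group as well. Call a real symmetry $\Ad_\Theta\circ\rf$ \emph{even} if $\Theta\,\rf(\Theta)=1$ and \emph{odd} if $\Theta\,\rf(\Theta)=-1$.

\begin{cor}
Suppose that the real symmetries are even or odd. If both are present, suppose also that $\gamma=\Ad_\Gamma$ for a self-adjoint unitary $\Gamma\in\Mm(A)$ with $\rt(\Gamma)=\kappa\Gamma$, $\kappa=\pm1$, and write $\rt=\Ad_\Theta\circ\rf$, $\rp=\Ad_{\Gamma\Theta}\circ\rf$. Then the group of extended topological phases is $KO_n(A^\rf)$, with $n$ as follows.
\begin{center}
\upshape
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
TRS&even&even&--&odd&odd&odd&--&even\\ \hline
PHS&--&even&even&even&--&odd&odd&odd\\ \hline\hline
$n$&0&1&2&3&4&5&6&7\\ \hline
\end{tabular}
\end{center}
\end{cor}

The condition $\rt(\Gamma)=\pm\Gamma$ is automatic for connected $\Xx(A)$, since $\rt(\Gamma)\Gamma$ is central and has square $1$.

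\begin{proof}
By Corollary~\ref{cor-K} for the trivial grading, $KO_n(A^\rs)$ is $KO_n(A^\rf)$ for even $\rs$ and $KO_{n+4}(A^\rf)$ for odd $\rs$. This settles the columns with one symmetry.

For the others we use, as in \cite{K}, the unitary
$$U=\tfrac12(1+\Gamma)\otimes1+\tfrac12(1-\Gamma)\otimes\sigma_x.$$
It satisfies $U(1\otimes\sigma_z)U^*=\Gamma\otimes\sigma_z$, and $\rt_2(U)$ is $U$ for $\kappa=1$ and $U(1\otimes\sigma_x)$ for $\kappa=-1$. By (\ref{eq-chi}), $\chi^{-1}\circ\Ad_U$ is therefore an isomorphism
$$(A\otimes\C l_2,\id\otimes\st,\rt\otimes\rc)\longrightarrow(A\hot\C l_2,\gamma\otimes\st,\rt\otimes\rc_{1,1}),$$
where $\rc=\rc_{1,1}$ for $\kappa=1$ and $\rc=\rc_{2,0}$ for $\kappa=-1$. Hence $K_1(A^\rt,\gamma)\cong KO_\kappa(A^\rt)$. So, modulo $8$, $n=\kappa$ for even $\rt$ and $n=\kappa+4$ for odd $\rt$. Finally
$$\Gamma\Theta\,\rf(\Gamma\Theta)=\Gamma\,\rt(\Gamma)\,\Theta\,\rf(\Theta)=\kappa\,\Theta\,\rf(\Theta),$$
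so that $\kappa=1$ exactly when $\rt$ and $\rp$ have the same parity.
\end{proof}

\end{document}
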